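\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}
\def\eps{\varepsilon}
\def\E{{\mathbb E}}
\def\bR{{\mathbb R}}
\def\ii{{\mathrm i}}
\def\be{{\mathbf e}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}

\begin{document}

\title{\bf The sharp parabolicity condition for SPDE\\
driven by L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the weakest pointwise condition on the coefficients under which
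second order stochastic partial differential equations driven by a
sequence of L\'evy processes are well posed in $L^2(\bR^d)$. The
processes need not be independent or have any moments, and the
coefficients are only bounded and measurable. We also prove moment
estimates of order $p<2$ and a sharp tail estimate at $p=2$.
\end{abstract}

\section{Introduction}

This article is about the equation
\begin{equation}\label{eq}
du=\Big(\frac{\partial}{\partial x^i}\big(a^{ij}u_{x^j}+\bar b^iu\big)
+b^iu_{x^i}+cu+f\Big)dt
+\big(\sigma^{ik}u_{x^i}+\mu^ku+g^k\big)dZ^k_t
\end{equation}
on $[0,T]\times\bR^d$, where $Z^1,Z^2,\dots$ are real L\'evy processes.
Repeated indices are summed over $i,j\le d$ and $k\ge1$. The
coefficients are bounded random functions of $(t,x)$, with
$\sigma^i=(\sigma^{ik})_k$ and $\mu=(\mu^k)_k$ taking values in $\ell^2$.
For $\xi\in\bR^d$ we write $a(\xi)=a^{ij}\xi^i\xi^j$ and
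$\sigma\xi=\xi^i\sigma^i$, and for $y\in\ell^2$ we write
$Z_t(y)=y^kZ^k_t$. We ask how large $a$ has to be, compared with
$\sigma$, for \eqref{eq} to be well posed.

For Wiener processes the classical answer \cite{KrR} is the stochastic
parabolicity condition
\begin{equation}\label{par}
2a(\xi)-W(\sigma\xi)\ge\delta|\xi|^2,\qquad \xi\in\bR^d,
\end{equation}
with $W(y)=\operatorname{Var}Z_1(y)$. Chen and Kim
\cite[Theorem 2.11]{CK} proved existence, uniqueness and a mean square
estimate under the same condition for independent L\'evy processes of
finite variance. They allow finitely many processes of infinite variance
if these do not multiply $\nabla u$ \cite[Theorem 3.5]{CK}. The variance
of the compensated jumps enters in the same way in the variational theory
of Gy\"ongy \cite{G} and in its extensions by Brze\'zniak, Liu and Zhu
\cite{BLZ} and Bechtel, Germ and Veraar \cite{BGV}. Jumps of finite total
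intensity can be added by interlacing, as in \cite{BLZ}. For finitely many
processes this already leads to pathwise solutions with $W$ equal to the
Gaussian part $Q$ of the covariance, though not to moment estimates.

Less is known for infinitely many processes without moments, that is, for
cylindrical L\'evy noise \cite{AR}. Kosmala and Riedle \cite{KoR}
constructed variational solutions for independent components under an
additional condition on their characteristics. Bod\'o, Cox, Jakubowski and
Riedle \cite{BCJR} recently obtained mild solutions for arbitrary
cylindrical L\'evy noise and globally Lipschitz coefficients; in
\eqref{eq}, however, the noise coefficient is an unbounded operator on
$L^2$. Both papers name the lack of a L\'evy--It\^o type decomposition as
the main obstacle.

Our main result, Theorem \ref{main}, is proved in Section \ref{s2}. We
assume only that the series $Z_1(y)$ converges for $y\in\ell^2$. Let
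$\psi(y)=-2\log|\E e^{\ii Z_1(y)}|$. We show that \eqref{eq} is well posed
if \eqref{par} holds for {\bf some} bounded quadratic form $W$ with
\begin{equation}\label{dom}
\limsup_{|y|\to\infty}\frac{\psi(y)-W(y)}{|y|^2}\le0 .
\end{equation}
So what matters is the behavior of $\psi$ at infinity, whereas the variance
describes it at zero. For stable noise, for instance, $W=0$ will do. The
condition is also {\bf necessary}: if a bounded set of pairs $(a,\sigma)$
does not satisfy it, then some equation whose coefficients take values in
that set is ill posed. When the condition holds, the solution has every
moment of order $p<2$ that the noise and the data have, with a linear
estimate. The key step is Theorem \ref{dec}: {\bf every} cylindrical L\'evy
process becomes weakly square integrable once a set of jumps of finite
intensity is removed, and \eqref{dom} says exactly how small the remaining
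covariance can be made. Its proof adapts the convexity argument behind the
factorization theorems of Nikishin and Maurey \cite{M}.

Section \ref{s3} contains two extensions. First, when $W=Q$ satisfies
\eqref{dom}, as it does for finitely many processes, we give a necessary
and sufficient condition for each single equation. Second, we show that
the range $p<2$ cannot be enlarged, and we find the sharp tail estimate
that replaces the mean square estimate of \cite{CK}. That parabolicity can
depend on $p$ was shown for Wiener noise, by a different mechanism, by
Brze\'zniak and Veraar \cite{BV}.

Throughout, $\|\cdot\|$ is the norm of $L^2=L^2(\bR^d)$ or of
$L^2(\ell^2)=L^2(\bR^d;\ell^2)$, and $H^{\pm1}$ are the usual Sobolev
spaces. A \emph{form} is a bounded nonnegative quadratic form $W$ on
$\ell^2$, and $W[h]=\int W(h(x))\,dx$ for $h\in L^2(\ell^2)$. The
constant $C$ may change from line to line.

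\section{Main results}\label{s2}

We work on a complete probability space $(\Omega,\cF,P)$ with a filtration
$(\cF_t)$ satisfying the usual conditions and predictable $\sigma$-field
$\cP$. The following is assumed in the whole paper.

\begin{assumption}\label{AZ}
For every $n$, $(Z^1,\dots,Z^n)$ is a L\'evy process relative to
$(\cF_t)$. For every $y\in\ell^2$, the series $Z_1(y)=\sum_ky^kZ_1^k$
converges in probability.
\end{assumption}

The jumps of $Z=(Z^k)$ form a Poisson random measure $N$ on
$(0,\infty)\times U$, $U=\bR^{\mathbb N}\setminus\{0\}$, with
$\sigma$-finite intensity $dt\,\nu(dz)$. For finitely supported $y$,
\begin{equation}\label{LK}
\psi(y)=Q(y)+2\int_U\big(1-\cos(y\cdot z)\big)\nu(dz),
\end{equation}
where $Q(y)$ is the variance of the Gaussian part of $Z_1(y)$. By the
Banach--Steinhaus theorem, $y\mapsto Z_1(y)$ is continuous in probability
on $\ell^2$. So $\psi$ is continuous, and $\psi(ny)\le n^2\psi(y)$ gives
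\begin{equation}\label{growth}
\psi(y)\le C(1+|y|^2).
\end{equation}
In particular $Q$ extends to a form. We say that $Z$ has \emph{weak moments
of order $p$} if $\E|Z_1(y)|^p<\infty$ for all $y\in\ell^2$.

\begin{defn}
A form $W$ \emph{dominates} $Z$ if \eqref{dom} holds. A measurable set
$D\subset U$ is a \emph{cut} if $\nu(D)<\infty$ and
$$
Q_D(y):=Q(y)+\int_{U\setminus D}(y\cdot z)^2\,\nu(dz)\le C|y|^2
$$
for all finitely supported $y$. In that case $Q_D$ extends to a form.
\end{defn}

\begin{example}\label{ex}\rm
(i) If $Z$ has weak second moments, then $V(y)=\operatorname{Var}Z_1(y)$ is
a form by the closed graph theorem, and it dominates $Z$ because
$\psi\le V$. After each $Z^k$ is centered and normalized to unit variance,
the hypotheses of \cite[Theorem 2.11]{CK} give \eqref{par} with this choice
of $W$.

(ii) If $\int(|z|^2\wedge1)\,\nu(dz)<\infty$, in particular if there are
only finitely many processes, then $Q$ dominates $Z$. Indeed,
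$(\psi-Q)(y)/|y|^2\le\int(|z|^2\wedge4|y|^{-2})\,\nu(dz)\to0$.

(iii) If $Z$ is stable of index $\gamma<2$, then
$\psi(ry)=r^\gamma\psi(y)$, so $W=0$ dominates $Z$. This includes the
canonical cylindrical stable process, for which $\psi(y)=2|y|^\gamma$.
\end{example}

The next lemma is used in both directions of the main theorem.

\begin{lemma}\label{dual}
Let $F_1,F_2,\dots:U\to[0,\infty)$ be measurable and let $\beta_j\in\bR$.
For a finitely supported sequence $\lambda$ of nonnegative numbers put
$F_\lambda=\sum\lambda_jF_j$. Suppose there is $C_0<\infty$ such that
\begin{equation}\label{dualh}
\int_U\frac{F_\lambda}{1+F_\lambda}\,d\nu\le\sum_j\lambda_j\beta_j+C_0
\qquad\text{for all such }\lambda .
\end{equation}
Then for every $\eps>0$ there is a set $D$ with $\nu(D)<\infty$ and
$\int_{U\setminus D}F_j\,d\nu\le(1+\eps)\beta_j$ for all $j$.
\end{lemma}

\pf The function
$$
\Phi(\lambda)=\int\frac{F_\lambda}{1+F_\lambda}\,d\nu
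-\sum_{j\le n}\lambda_j(\beta_j+1/n),\qquad\lambda\in[0,\infty)^n,
$$
is continuous and is at most $C_0-n^{-1}\sum\lambda_j$. So it attains its
maximum at some $\lambda$, and $\Phi(\lambda)\ge\Phi(0)=0$. Put
$w_n=(1+F_\lambda)^{-2}$. Increasing $\lambda_j$ cannot increase $\Phi$, so
Fatou's lemma applied to the difference quotients gives
$$
\int w_nF_j\,d\nu\le\beta_j+1/n,\qquad j\le n .
$$
Since $1-w_n\le2F_\lambda/(1+F_\lambda)$, we also have
$$
\int(1-w_n)^2d\nu\le8\int\frac{F_\lambda^2}{(1+F_\lambda)(2+F_\lambda)}\,d\nu
=8\big(2\Phi(\lambda/2)-\Phi(\lambda)\big)\le16C_0 .
$$
By weak compactness in $L^2(\nu)$ and Mazur's lemma, suitable convex
combinations of $w_n,w_{n+1},\dots$ converge a.e.\ to a function $w$ with
$1-w\in L^2(\nu)$. Fatou's lemma gives $\int wF_j\,d\nu\le\beta_j$ for all
$j$. Take $D=\{w<(1+\eps)^{-1}\}$. \qed

\begin{thm}\label{dec}
A form $W$ dominates $Z$ if and only if for every $\eps>0$ there is a cut
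$D$ with $Q_D(y)\le W(y)+\eps|y|^2$ for all $y$. In particular, cuts
always exist.
\end{thm}

\pf By \eqref{LK}, $\psi\le Q_D+4\nu(D)$, which proves the ``if'' part.
Let $W$ dominate $Z$ and put $W'(y)=W(y)+\eps|y|^2$. By \eqref{dom} and
\eqref{growth}, $\psi\le W'+C_0$ for some $C_0$. List the finitely
supported rational vectors as $y_1,y_2,\dots$, and set
$F_j(z)=(y_j\cdot z)^2$ and $\beta_j=W'(y_j)-Q(y_j)$. Apply
$\psi\le W'+C_0$ to $y=\sum\sqrt{\lambda_j}\,\gamma_jy_j$, with independent
standard normal $\gamma_j$, and average. This gives
$$
2\int(1-e^{-F_\lambda/2})\,d\nu\le\sum_j\lambda_j\beta_j+C_0 .
$$
As $r/(1+r)\le2(1-e^{-r/2})$ for $r\ge0$, Lemma \ref{dual} yields a set $D$
of finite measure with $Q_D(y_j)\le(1+\eps)W'(y_j)$. By Fatou's lemma this
extends to all finitely supported $y$. Since $W$ is bounded and $\eps$ is
arbitrary, the ``only if'' part follows. Finally, $C|y|^2$ dominates $Z$ by
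\eqref{growth}. \qed

Given a cut $D$, we can write
$$
Z^k_t=\alpha^kt+M^k_t+\int_0^t\!\!\int_Dz^k\,N(ds,dz).
$$
The square integrable martingale $M^k$ consists of the Gaussian part and
the compensated jumps outside $D$, and
$\langle y^kM^k\rangle_t=tQ_D(y)$. Let $T_1<T_2<\cdots$ be the times of the
jumps in $D$, and $T_0=0$. Then $T_n\to\infty$, and $M$ does not jump at
these times. Stochastic integrals for cylindrical L\'evy noise were
constructed in \cite{JR}. Here the decomposition gives what we need
directly.

\begin{lemma}\label{int}
Let $D$ be a cut.

{\rm(i)} We have $\alpha\in\ell^2$. For $h\in L^2(\ell^2)$, the
$L^2$-valued series $z\cdot h=\sum z^kh^k$ converges in $\nu$-measure on
$D$.

{\rm(ii)} Let $h$ be predictable with $\int_0^T\|h\|^2dt<\infty$ a.s. Then
$I_t(h)=\sum_k\int_0^th^kdZ^k_s$ converges in $L^2$, uniformly on $[0,T]$
in probability, and
$$
I_t(h)=\int_0^t\alpha\cdot h\,ds+\int_0^th^kdM^k_s
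+\int_0^t\!\!\int_Dz\cdot h\,N(ds,dz).
$$
If $\int_0^T\|h_n\|^2dt\to0$ in probability, then
$\sup_{t\le T}\|I_t(h_n)\|\to0$ in probability.

{\rm(iii)} If $Z$ has weak moments of order $p\in(0,2]$, then
$\int_D\|z\cdot h\|^p\nu(dz)\le C\|h\|^p$.
\end{lemma}

\pf (i) Let $y\to0$ through finitely supported vectors. Then $Z_1(y)$ and
$y^kM_1^k$ tend to $0$ in probability, and hence so does
$\alpha\cdot y+\int_0^1\int_Dy\cdot z\,N(ds,dz)$. Restricting to
$\{T_1>1\}$ shows that $\alpha\in\ell^2$. Restricting next to
$\{T_1\le1<T_2\}$ shows that $y\cdot z\to0$ in $\nu$-measure on $D$.

Let $h$ have finitely many nonzero components, and let $y$ be an auxiliary
centered Gaussian vector with covariances $(h^k,h^l)_{L^2}$. Then
$\E|y|^2=\|h\|^2$, and $y\cdot z$ has variance $\|z\cdot h\|^2$. Therefore
$$
\int_D\big(1-e^{-\|z\cdot h\|^2/2}\big)\nu(dz)
=\E\int_D\big(1-\cos(y\cdot z)\big)\nu(dz)\to0\qquad\text{as }\|h\|\to0 .
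$$
This proves (i). We fix a version of $z\cdot h$ that is jointly measurable
in $(z,h)$. We have also shown that the bounded function
$\varrho(r)=\sup_{\|h\|\le r}\int_D(1\wedge\|z\cdot h\|)\,\nu(dz)$ tends to
$0$ as $r\to0$.

(ii) The formula is clear if $h$ has finitely many nonzero components. It
therefore suffices to prove the last assertion for each of the three terms
on the right. This is standard for the first two, because $\alpha\in\ell^2$
and $Q_D$ is bounded. For the third,
$$
\E\Big[1\wedge\int_0^T\!\!\int_D\|z\cdot h\|\,N(ds,dz)\Big]
\le\E\int_0^T\varrho(\|h\|)\,ds .
$$

(iii) The compound Poisson part of $Z_1(y)$ has a finite $p$th moment, so
$\int_D|y\cdot z|^pd\nu<\infty$ for each $y\in\ell^2$. By the closed graph
theorem this integral is at most $C|y|^p$. Average over the Gaussian vector
above, use $\E|y|^p\le\|h\|^p$, and pass to general $h$ by Fatou's lemma.
\qed

In the same way, for every $y\in\ell^2$ the function $y\cdot z$ is defined
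$\nu$-a.e.\ on $U$, and $Z(y)$ is a L\'evy process with Gaussian variance
$Q(y)$ and jumps $y\cdot\Delta Z$.

\begin{assumption}\label{AC}
The coefficients are real and $\cP\otimes\mathcal B(\bR^d)$-measurable, and
$|a|+|\bar b|+|b|+|c|+|\sigma|_{\ell^2}+|\mu|_{\ell^2}\le K$.
\end{assumption}

We write \eqref{eq} as $du=(Lu+f)dt+(\Lambda^ku+g^k)dZ^k_t$. By
\emph{data} we mean an $\cF_0$-measurable $u_0$ with values in $L^2$ and
predictable $f,g$ with values in $H^{-1}$ and $L^2(\ell^2)$, such that
$\cD_T<\infty$ a.s. Here and below,
$$
\cD_t=\|u_0\|^2+\int_0^t\big(\|f\|_{H^{-1}}^2+\|g\|^2\big)ds,\qquad
\cE_t(u)=\sup_{s\le t}\|u(s)\|^2+\int_0^t\|u\|_{H^1}^2ds .
$$

\begin{defn}
Let $\tau\le T$ be a stopping time. A \emph{solution on $[0,\tau]$} is an
adapted c\`adl\`ag $L^2$-valued process $u$ such that a.s.\
$\cE_\tau(u)<\infty$ and
$$
u(t)=u_0+\int_0^t(Lu+f)\,ds+I_t(\Lambda u+g)
\quad\text{in }H^{-1},\qquad t\le\tau .
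$$
In the integrands, $u$ stands for the predictable process
$u(s-)1_{\{u(s-)\in H^1\}}$. The equation is \emph{well posed} if for all
data it has a solution on $[0,T]$, and every solution on any $[0,\tau]$
agrees with that one.
\end{defn}

We use the following theorem of Gy\"ongy and Krylov \cite{GK}. Let $v$ and
$v^*$ be progressively measurable and a.s.\ in $L^2(0,T;H^1)$ and
$L^2(0,T;H^{-1})$. Let $X$ be an $L^2$-valued locally square integrable
martingale with $X_0=0$, and let $v_0\in L^2$ be $\cF_0$-measurable. If
$v(t)=v_0+\int_0^tv^*ds+X_t$ for almost all $(\omega,t)$, then the right
side is an $L^2$-valued c\`adl\`ag process, and for this version
$$
\|v(t)\|^2=\|v_0\|^2+2\int_0^t\langle v^*,v\rangle ds
+2\int_0^t(v_-,dX)+[X]_t .
$$

\begin{lemma}[A priori estimate]\label{apr}
Let Assumption \ref{AC} hold, and let \eqref{par} hold everywhere with
$W=Q_D$ for a cut $D$. If $Z$ has weak moments of order $p\in(0,2)$, then
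every solution on $[0,T]$ satisfies
\begin{equation}\label{est}
\E\,\cE_T(u)^{p/2}\le Ce^{CT}\,\E\,\cD_T^{p/2},
\end{equation}
where $C$ depends only on $d,p,\delta,K,D$ and the law of $Z$.
\end{lemma}

\pf Put $q=p/2$, $h=\Lambda u+g$ and $\phi=\|f\|_{H^{-1}}^2+\|g\|^2$. We
may assume $\E\cD_T^q<\infty$. Applying the formula above between
consecutive times $T_n$, we get
\begin{equation}\label{ito}
d\|u\|^2=B\,dt+dm+\int_D\big(\|u_-+z\cdot h\|^2-\|u_-\|^2\big)N(dt,dz).
\end{equation}
Here $m$ is a local martingale with $m_0=0$ that does not jump at the
$T_n$. By \eqref{par} and Young's inequality, the drift satisfies
\begin{equation}\label{coer}
B:=2\langle Lu+f+\alpha\cdot h,u\rangle+Q_D[h]
\le-\tfrac\delta2\|u\|_{H^1}^2+C(\|u\|^2+\phi).
\end{equation}
For $\eta>0$ let
$$
G_t=\eta+\cD_t,\qquad
Y_t=\|u(t)\|^2+\tfrac\delta4\int_0^t\|u\|_{H^1}^2ds+G_t .
$$
Apply It\^o's formula to $Y^q$. By concavity, the second order term and the
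corrections for jumps outside $D$ are nonpositive. A jump $z\in D$
increases $Y^{1/2}$ by at most $\|z\cdot h\|$. Hence, for a local
martingale $\tilde m$,
\begin{equation}\label{Yq}
d(Y^q)\le\Big(qY^{q-1}\big(B+\tfrac\delta4\|u\|_{H^1}^2+\phi\big)
+\cJ\Big)dt+d\tilde m,
\end{equation}
where
$$
\cJ=\int_D\big((Y^{1/2}+\|z\cdot h\|)^p-Y^q\big)\nu(dz).
$$
By Lemma \ref{int}(iii) and Young's inequality, for any $\eps>0$,
$$
\cJ\le CY^q+C\|h\|^p=CY^q+C\big(Y^{q-1}\|h\|^2\big)^q(Y^q)^{1-q}
\le\eps Y^{q-1}\|h\|^2+C(\eps)Y^q .
$$
This is where $p<2$ is used. Now $\|h\|^2\le C(\|u\|_{H^1}^2+\phi)$ and
$qY^{q-1}\phi\,dt\le d(G^q)$. For small $\eps$ we therefore obtain
$d(Y^q)\le CY^qdt+C\,d(G^q)+d\tilde m$. Multiply by $e^{-Ct}$, localize and
use Fatou's lemma. For every stopping time $\tau\le T$ this gives
\begin{equation}\label{Ytau}
\E Y_\tau^q\le Ce^{CT}\E G_T^q .
\end{equation}

It remains to estimate the supremum. By \eqref{ito} and \eqref{coer},
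$\|u(t)\|^2\le A_t+m_t$, where
$$
A_t=\|u_0\|^2+C\int_0^t(\|u\|^2+\phi)ds
+\int_0^t\!\!\int_D\big(\|u_-\|^2+2\|z\cdot h\|^2\big)N(ds,dz).
$$
Subadditivity of $r^q$, Lemma \ref{int}(iii) and H\"older's inequality give
$$
\E A_T^q\le C\E Y_T^q+C\E\int_0^T(\|u\|^p+\|h\|^p)ds
\le C(1+T^{1-q})\E Y_T^q .
$$
We now use Lenglart's argument \cite{L}. Since $A$ and $m$ have no common
jumps, $m_t\ge-A_{t-}$. So $m$, stopped when $A$ first exceeds $r$, is
bounded below by $-(A_T\wedge r)$ and is a supermartingale. The maximal
inequality yields
$$
P\Big(\sup_{t\le T}m_t>r\Big)\le P(A_T>r)+r^{-1}\E(A_T\wedge r).
$$
Integrating against $qr^{q-1}dr$, we get
$\E\sup_tm_t^q\le\frac{2-q}{1-q}\E A_T^q$. Combine this with \eqref{Ytau}
for $\tau=T$, and let $\eta\to0$. \qed

For necessity we test the equation on wave packets. These are complex
valued, and statements about them are applied to the real and imaginary
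parts. For constant $a_0,\sigma_0$ and $\delta\ge0$, consider the scalar
equation
\begin{equation}\label{w}
dw=\big(\delta|\xi|^2-a_0(\xi)\big)w\,dt+\ii\,w_-\,dZ_t(\sigma_0\xi),
\qquad w(0)=1 .
\end{equation}
By It\^o's formula, $|w|^2$ is a stochastic exponential:
\begin{equation}\label{modw}
|w(t)|^2=e^{t(2\delta|\xi|^2-2a_0(\xi)+Q(\sigma_0\xi))}
\prod_{s\le t}\big(1+(\Delta Z_s\cdot\sigma_0\xi)^2\big).
\end{equation}

\begin{lemma}\label{wave}
Let Assumption \ref{AC} hold, let $\Theta=(a,b,\sigma)$, and let
$\Theta_0=(a_0,b_0,\sigma_0)$ be constant with $|\Theta_0|\le K$. Let
$\varphi\in C_c^\infty$ be real with $\|\varphi\|=1$, and let
$v=\varphi e^{\ii\xi\cdot x}$ with $|\xi|\ge1$. Then
$\|\nabla v\|\ge|\xi|$, $\ |\xi|^2\|v\|_{H^{-1}}\le|\xi|+C_\varphi$, and
$$
\|Lv+a_0(\xi)v\|_{H^{-1}}+\|\Lambda v-\ii(\sigma_0\xi)v\|
\le C|\xi|\,\|(\Theta-\Theta_0)\varphi\|+C_\varphi ,
$$
where $C=C(d)$ and $C_\varphi=C(d,K)\|\varphi\|_{H^2}$.
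\end{lemma}

\pf For any $\zeta\in C_c^\infty$ we have
$\nabla(\zeta e^{\ii\xi\cdot x})=(\ii\xi\zeta+\nabla\zeta)e^{\ii\xi\cdot x}$.
This gives the first inequality, and also
$|\xi|\|\zeta e^{\ii\xi\cdot x}\|_{H^{-1}}\le C\|\zeta\|_{H^1}$. It follows
that $\Delta v+|\xi|^2v$, $\ a_0^{ij}v_{x^ix^j}+a_0(\xi)v$ and
$b_0^iv_{x^i}$ have $H^{-1}$-norms at most $C_\varphi$. As
$\|\Delta v\|_{H^{-1}}\le\|\nabla v\|$, the second inequality follows. For
the third, the terms containing $\Theta-\Theta_0$ are bounded by
$C\|\,|\Theta-\Theta_0|\,|\nabla v|\,\|$, and the remaining ones by
$C_\varphi$. \qed

We can now state the main theorem.

\begin{thm}\label{main}
Let $\cS$ be a nonempty bounded set of pairs
$(a,\sigma)\in\bR^{d\times d}\times(\ell^2)^d$. The following are
equivalent.

{\rm(a)} There are $\delta>0$ and a form $W$ dominating $Z$ such that
\eqref{par} holds on $\cS$.

{\rm(b)} There are $\delta>0$ and a cut $D$ such that \eqref{par} holds on
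$\cS$ with $W=Q_D$.

{\rm(c)} Equation \eqref{eq} is well posed whenever Assumption \ref{AC}
holds and $(a,\sigma)$ takes values in $\cS$.

{\rm(d)} Statement {\rm(c)} holds for non-random coefficients with
$\bar b=b=c=\mu=0$.

\noindent If these hold and $Z$ has weak moments of order $p\in(0,2)$, then
the solutions in {\rm(c)} satisfy
$$
\E\sup_{t\le T}\|u(t)\|^p+\E\Big(\int_0^T\|u\|_{H^1}^2dt\Big)^{p/2}
\le Ce^{CT}\,\E\Big(\|u_0\|^2+\int_0^T\big(\|f\|_{H^{-1}}^2+\|g\|^2\big)dt
\Big)^{p/2},
$$
where $C$ depends only on $d,p,K,\cS$ and the law of $Z$.
\end{thm}

\pf Theorem \ref{dec} shows that (a) and (b) are equivalent. Clearly (c)
implies (d), and the estimate follows from (b) and Lemma \ref{apr}. Step 1
proves that (b) implies (c). Steps 2--4 prove that (d) implies (b).

\medskip
{\bf Step 1.} We first treat the \emph{reduced equation}, in which $Z_t$ is
replaced by $\alpha t+M_t$; this part is classical \cite{G}. For it,
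\eqref{ito} holds without the last term. If $v$ is the difference of two
solutions on $[0,\tau]$, then by \eqref{coer} $e^{-Ct}\|v\|^2$ is bounded
above by a local martingale starting at $0$. Thus $v=0$.

Suppose $\E\cD_T<\infty$. By \eqref{coer} and Gronwall's inequality, the
Galerkin approximations are bounded in $L^2(\Omega\times[0,T];H^1)$. Every
term of the equation is a bounded affine function of $u$, so a weak limit
satisfies the equation for almost all $(\omega,t)$. By \cite{GK} it has a
version that is a solution.

For general data, split $u_0$ over the events $\{n-1\le\|u_0\|<n\}$, and
split $(f,g)$ at the times when $\cD_t-\cD_0$ reaches $1,2,\dots$. Solve
for each piece and add. By uniqueness, a.s.\ only finitely many summands
are nonzero. Shifting the filtration, we can also solve the reduced
equation uniquely from any stopping time.

Now put $u(0)=u_0$ and interlace. Given $u(T_n)$, let $u$ solve the reduced
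equation on $[T_n,T_{n+1})$, and set
$$
u(T_{n+1})=u(T_{n+1}-)+\Delta Z_{T_{n+1}}\cdot(\Lambda u+g)(T_{n+1}).
$$
By Lemma \ref{int}(ii) this is a well defined element of $L^2$, and the
resulting process solves \eqref{eq}. Conversely, any solution on $[0,\tau]$
solves the reduced equation between the times $T_n$ and has these jumps.
Uniqueness follows by induction on $n$.

\medskip
{\bf Step 2.} From now on assume that (b) fails. Fix a cut $D_0$, a dense
sequence $(a_j,\sigma_j)$ in $\cS$, and $\delta\in(0,1)$. For a unit vector
$\be\in\bR^d$ put
$$
F_j(z)=(z\cdot\sigma_j\be)^2,\qquad
\beta_j=2a_j(\be)-Q(\sigma_j\be)-2\delta .
$$
Suppose that for every $\be$ condition \eqref{dualh} holds with some $C_0$.
The $\beta_j$ are bounded, so Lemma \ref{dual} gives cuts
$D_\be\supset D_0$ with $2a(\be)-Q_{D_\be}(\sigma\be)\ge\delta$ on $\cS$.
The functions $\be\mapsto2a(\be)-Q_D(\sigma\be)$, for $(a,\sigma)\in\cS$
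and cuts $D\supset D_0$, are uniformly Lipschitz on the unit sphere and
increase with $D$. So the union of the $D_\be$ over a fine finite net of
the sphere satisfies (b) with $\delta/2$. This is a contradiction.

Hence for some $\be$ the difference
$\int F_\lambda/(1+F_\lambda)\,d\nu-\sum\lambda_j\beta_j$ is unbounded
above. It is at most $\nu(D_0)+C\sum\lambda_j$. We can therefore choose
$\lambda$, with $\sum\lambda_j$ as large as we like, such that
\begin{equation}\label{bad}
\ell:=\int\frac{F_\lambda}{1+F_\lambda}\,d\nu>\sum_j\lambda_j\beta_j=:\beta .
\end{equation}
Put $\xi=(\sum\lambda_j)^{1/2}\be$ and $\pi_j=\lambda_j/|\xi|^2$. We
require $\delta^2|\xi|^2\ge1\vee(2/T)$, and we keep only the finitely many
$j$ with $\lambda_j>0$.

\medskip
{\bf Step 3.} Let $w_j$ solve \eqref{w} with
$(a_0,\sigma_0)=(a_j,\sigma_j)$, and put $X(r)=\sum\pi_j|w_j(r)|^2$. We
claim that
\begin{equation}\label{inv}
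\E\,X(r)^{-1}\le1\qquad\text{for all small }r .
\end{equation}
Let $\Sigma_r=\sum_{s\le r}F_\lambda(\Delta Z_s)$ and
$c_r=\sum\pi_je^{-r|\xi|^2\beta_j}=1-r\beta+o(r)$. By \eqref{modw},
$$
X(r)\ge c_r(1+\theta_r\Sigma_r),\qquad
\theta_r=c_r^{-1}\min_je^{-r|\xi|^2\beta_j}\to1\quad\text{as }r\to0 .
$$
The exponential formula for Poisson measures gives
$$
1-\E\frac1{1+\theta_r\Sigma_r}=\int_0^\infty e^{-v}
\Big(1-\exp\Big\{-r\int(1-e^{-v\theta_rF_\lambda})\,d\nu\Big\}\Big)dv .
$$
By Fatou's lemma the right side is at least $r\ell-o(r)$, because
$\int_0^\infty e^{-v}(1-e^{-vF})dv=F/(1+F)$. Thus
$\E X(r)^{-1}\le1-r(\ell-\beta)+o(r)$, and \eqref{bad} proves the claim.

Divide $[0,T]$ into $n$ equal intervals, so short that \eqref{inv} holds
for $r\le T/n$. For each word $J=(j_1,\dots,j_n)$, let
$(a_J,\sigma_J)(t)$ equal $(a_{j_l},\sigma_{j_l})$ on the $l$th interval.
Let $\pi_J=\pi_{j_1}\cdots\pi_{j_n}$, and let $w_J$ solve \eqref{w} with
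these coefficients. Then
$$
\cN(t)=\sum_J\pi_J|w_J(t)|^2
$$
is a product of independent factors, each distributed as $X(r)$ for some
$r\le T/n$. So $\E\cN(t)^{-1}\le1$. By Jensen's and Markov's inequalities,
\begin{equation}\label{half}
P\Big(\int_0^T\cN\,dt\ge T/2\Big)\ge\frac12 .
\end{equation}

\medskip
{\bf Step 4.} Carry out Steps 2 and 3 for each $\delta=1/2,1/3,\dots$. To
each pair $(\delta,J)$ assign a point $x_{\delta,J}$, in such a way that
these points are at mutual distance at least $4$. Let $(a,\sigma)$ equal
$(a_J,\sigma_J)(t)$ on the unit ball around $x_{\delta,J}$, and a fixed
element of $\cS$ elsewhere. Set the other coefficients to zero. We show
that this equation is not well posed.

Suppose it is. The data and the adapted c\`adl\`ag processes with
$\cE_T<\infty$ form complete metric vector spaces under
$\E(1\wedge\cD_T^{1/2})$ and $\E(1\wedge\cE_T^{1/2})$. By Lemma
\ref{int}(ii) the solution map has a closed graph, so it is continuous.

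Fix a real $\varphi\in C_c^\infty$ supported in the unit ball with
$\|\varphi\|=1$. For a given $\delta$ put
$$
v_J=\varphi(x-x_{\delta,J})e^{\ii\xi\cdot x},\qquad
u=\delta\sum_J\sqrt{\pi_J}\,w_Jv_J .
$$
Then $\|u(0)\|=\delta$, and $u$ solves \eqref{eq} with
\begin{align*}
f&=\delta\sum_J\sqrt{\pi_J}\,w_J
\big(\delta|\xi|^2v_J-a_J(\xi)v_J-Lv_J\big),\\
g&=\delta\sum_J\sqrt{\pi_J}\,w_J\big(\ii(\sigma_J\xi)v_J-\Lambda v_J\big).
\end{align*}
The summands are supported in separated balls. Multiplying test functions
by translates of one cutoff function, we see that $\|f\|_{H^{-1}}^2$ is at
most $C$ times the sum of the squared norms of its summands. Since
$\delta|\xi|\ge1$, Lemma \ref{wave} gives
$$
\|f\|_{H^{-1}}^2+\|g\|^2\le C\delta^4|\xi|^2\cN,\qquad
\|\nabla u\|^2\ge\delta^2|\xi|^2\cN ,
$$
with $C$ independent of $\delta$. Let
$\tau=T\wedge\inf\{t:\delta^2|\xi|^2\int_0^t\cN ds\ge1\}$, and replace $f$
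and $g$ by $0$ after $\tau$. The new data satisfy $\cD_T\le C\delta^2$.
Their solution agrees with $u$ on $[0,\tau]$, so by \eqref{half} it has
$\cE_T\ge1$ with probability at least $1/2$. Letting $\delta\to0$
contradicts continuity. \qed

\begin{remark}\rm
Condition (a) cannot be checked one point of $\cS$ at a time. Let $d=1$,
let the $Z^k$ be independent compensated Poisson processes of rate $1$, and
let $\cS=\{(a,e_k):k\ge1\}$, where $a>0$ and $(e_k)$ is the standard basis
of $\ell^2$. Each point of $\cS$ satisfies (b), and $\psi(\sigma\xi)\le4$
on $\cS$. But a cut contains only finitely many of the atoms $e_k$ of
$\nu$, so $\cS$ satisfies (b) only if $2a>1$. In particular, the condition
$2a(\xi)-\psi(\sigma\xi)\ge\delta|\xi|^2-C$ on the symbol does not imply
well-posedness.
\end{remark}

\section{Some extensions}\label{s3}

Theorem \ref{main} concerns all equations with coefficients in a given set.
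Our first extension is a criterion for a single equation. By Example
\ref{ex}, it applies to any finite number of L\'evy processes, to
$\ell^2$-valued L\'evy processes and to stable noise.

\begin{thm}\label{single}
Suppose that $Q$ dominates $Z$. Let Assumption \ref{AC} hold and let
$0<p<2$. Then \eqref{eq} is well posed and satisfies \eqref{est} for some
$C$ and all data if and only if

{\rm(i)} $Z$ has weak moments of order $p$, and

{\rm(ii)} for some $\delta>0$, \eqref{par} holds with $W=Q$ for almost all
$(\omega,t,x)$.

\noindent The ``only if'' part holds for every $Z$.
\end{thm}

\pf Changing the coefficients on a null set does not change the equation,
so the ``if'' part follows from Theorem \ref{main}. Assume now that the
equation is well posed and that \eqref{est} holds.

\medskip
{\bf Step 1.} Take $y\in\ell^2$ and a nonzero $\varphi\in C_c^\infty$, and
let $\tau=T\wedge\inf\{t:|Z_t(y)|>1\}$. The process $\varphi Z(y)$ is a
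solution on $[0,\tau]$ for the bounded data
$$
u_0=0,\qquad f=-1_{[0,\tau]}Z_-(y)L\varphi,\qquad
g=1_{[0,\tau]}\big(y\varphi-Z_-(y)\Lambda\varphi\big).
$$
So $\E|Z_\tau(y)|^p<\infty$. On $[0,\tau]$, a jump of $Z(y)$ of size
greater than $2$ can occur only at $\tau$. Hence
$$
\E\tau\cdot\int_{|y\cdot z|>2}|y\cdot z|^p\nu(dz)
\le\E|\Delta Z_\tau(y)|^p<\infty .
$$
Since $\E\tau>0$, the L\'evy measure of $Z(y)$ has a finite $p$th moment at
infinity. This is equivalent to $\E|Z_1(y)|^p<\infty$
\cite[Theorem 25.3]{S}, which proves (i).

\medskip
{\bf Step 2.} Suppose (ii) fails, and fix $\delta\in(0,1)$. Then there are
a point $\Theta_0=(a_0,b_0,\sigma_0)$ in the essential range of
$\Theta=(a,b,\sigma)$ and a unit vector $\be$ with
$2a_0(\be)-Q(\sigma_0\be)<\delta$. Apply Lebesgue's density theorem in $x$
to the set $\{|\Theta-\Theta_0|<\delta/2\}$. Among the rational translates
and dilates of one bump function, normalized by $\|\varphi\|=1$, we find a
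$\varphi$ for which the predictable set
$$
\Gamma=\{(\omega,t):\|(\Theta-\Theta_0)\varphi\|\le\delta\}
$$
has positive measure. Approximate $\Gamma$ by finite unions of predictable
rectangles and subdivide. For any $\eta>0$ we obtain rectangles
$A\times(t_0,t_0+s]$, with $A\in\cF_{t_0}$, $P(A)>0$ and $s$ arbitrarily
small, in which $\Gamma^c$ has relative measure less than $\eta$.

Let $\xi=\rho\be$, where $\rho^2s=1+\delta^{-2}$, and let $w$ solve
\eqref{w} starting at time $t_0$. It is independent of $A$. By
\eqref{modw}, $|w|$ is nondecreasing and
$$
0\le\log|w(t_0+r)|^2\le C\rho^2r
+\sum_{t_0<t\le t_0+r}(\Delta Z_t\cdot\sigma_0\xi)^2 .
$$
Fix a cut $D$. The jumps outside $D$ contribute a term of mean at most
$C\rho^2r$, and a jump in $D$ occurs with probability at most $s\nu(D)$. So
for small $s$, with probability at least $3/4$,
$$
|w(t_0+\rho^{-2})|^2\le C_1\qquad\text{and}\qquad|w(t_0+s)|^2\le C_2 .
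$$
Here $C_1$ is independent of $\delta$, and neither constant depends on
$\eta$ or on the rectangle. Choose $\eta$ with
$4\eta(1+\delta^{-2})C_2\le1$. By Markov's inequality there is then an
event $A'\subset A$ with $P(A')\ge P(A)/2$ on which both bounds hold and
the time spent in $\Gamma^c$ during $(t_0,t_0+s]$ is at most $4\eta s$.

\medskip
{\bf Step 3.} Put $\chi(t)=1\wedge\rho^2(t-t_0)^+$,
$v=\varphi e^{\ii\xi\cdot x}$ and $u=1_A\chi wv$. This is a solution on
$[0,t_0+s]$ with $u_0=0$ and
$$
f=1_Aw\big(\chi'v+\chi(\delta\rho^2v-a_0(\xi)v-Lv)\big),\qquad
g=1_A\chi w\big(\ii(\sigma_0\xi)v-\Lambda v\big).
$$
Take $s$ so small that $\delta\rho\ge C_\varphi$. By Lemma \ref{wave}, on
$A\times(t_0,t_0+s]$ we have
$$
\|f\|_{H^{-1}}^2+\|g\|^2\le C\rho^2|w|^2
\big(1_{\{t\le t_0+\rho^{-2}\}}+1_{\Gamma^c}+\delta^2\chi^2\big),\qquad
\|\nabla u\|^2\ge\rho^2\chi^2|w|^2 .
$$
Consequently, on $A'$ and with $C_3$ independent of $\delta$,
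$$
\cD_t\le C_3\Big(1+\delta^2\int_0^t\|\nabla u\|^2dr\Big)
\quad\text{for }t\le t_0+s,\qquad
\int_0^{t_0+s}\|\nabla u\|^2dr\ge\delta^{-2}.
$$
Let $\tau=(t_0+s)\wedge\inf\{t:\cD_t\ge2C_3\}$. Whichever of the two times
comes first, $\cE_\tau(u)\ge\delta^{-2}$ on $A'$. Applying \eqref{est} to
the data cut off at $\tau$, which vanish outside $A$, we get
$\delta^{-p}P(A)/2\le C(2C_3)^{p/2}P(A)$. This is false for small $\delta$.
\qed

Our second extension concerns the endpoint $p=2$. Suppose that $Z$ has weak
second moments, and let $V(y)=\operatorname{Var}Z_1(y)$. The hypothesis of
\cite{CK} corresponds to $\kappa<1$ in the next theorem.

\begin{thm}\label{tail}
{\rm(i)} Let Assumption \ref{AC} hold, and let \eqref{par} hold everywhere
with a form $W$ dominating $Z$. Let $\kappa\ge1$ be such that, everywhere
and for all $\xi$,
$$
V(\sigma\xi)-W(\sigma\xi)\le\kappa\big(2a(\xi)-W(\sigma\xi)\big).
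$$
If $\E\cD_T<\infty$, then as $R\to\infty$,
$$
P\big(\cE_T(u)>R\big)\le R^{-1+(\log\kappa+o(1))/\log\log R}.
$$

{\rm(ii)} Suppose that $Q$ dominates $Z$, that $a$ and $\sigma$ are
constant and satisfy \eqref{par} with $W=Q$, and that the other
coefficients, $f$ and $g$ vanish. Assume that
$$
\kappa:=\max_{\xi\ne0}
\frac{V(\sigma\xi)-Q(\sigma\xi)}{2a(\xi)-Q(\sigma\xi)}>0 ,
$$
and let $u_0$ have Fourier transform $\widehat u_0(\xi)=e^{-|\xi|}$. Then as
$R\to\infty$,
$$
P\Big(\sup_{t\le T}\|u(t)\|^2>R\Big)
\ge R^{-1+(\log\kappa+o(1))/\log\log R}.
$$
In particular, $\E\sup_{t\le T}\|u(t)\|^p=\infty$ for every $p>2$, and also
for $p=2$ if $\kappa>1$.
\end{thm}

\pf (i) Fix $0<\theta<\theta'<1/\kappa$. By Theorem \ref{dec}, choose a cut
$D$ with $Q_D\le W+\eps|\cdot|^2$, and put $V_D=V-Q_D$. Thus
$V_D(y)=\int_D(y\cdot z)^2\nu(dz)$. If $\eps$ is small, then for some
$\delta'>0$,
$$
2a(\xi)-(Q_D+\theta'V_D)(\sigma\xi)
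\ge(1-\theta'\kappa)\big(2a(\xi)-W(\sigma\xi)\big)-\eps|\sigma\xi|^2
\ge\delta'|\xi|^2 .
$$
We use the notation of the proof of Lemma \ref{apr}, with $\delta'$ in
place of $\delta$, $\eta=1$ and $X=V_D[h]$. The last display improves
\eqref{coer} to
$$
B+\theta'X\le-\tfrac{\delta'}2\|u\|_{H^1}^2+C(\|u\|^2+\phi).
$$
For $r\ge0$ we have $(1+r)^p\le(1+2r)^q+r^p\le1+2qr+r^p$. By H\"older's and
Young's inequalities,
\begin{align*}
\cJ&\le2qY^{q-1}\big(\nu(D)YX\big)^{1/2}+\nu(D)^{1-q}X^q\\
&\le q\theta'Y^{q-1}X
+\nu(D)\Big(\frac1{\theta'-\theta}+\theta^{-q/(1-q)}\Big)Y^q .
\end{align*}
So \eqref{Yq} gives
$d(Y^q)\le C\theta^{-1/(1-q)}Y^qdt+C\,d(G^q)+d\tilde m$, with $C$
independent of $q\in(0,1)$. Argue as for \eqref{Ytau}, stopping when $Y$
first exceeds $R$. Since $\E G_T^q\le\E G_T$,
$$
P\Big(\sup_{t\le T}Y_t>R\Big)\le CR^{-q}\exp\big(C\theta^{-1/(1-q)}\big).
$$
Choose $q$ so that $\theta^{-1/(1-q)}=\log R/(\log\log R)^2$. The right
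side becomes $R^{-1+(\log(1/\theta)+o(1))/\log\log R}$. Finally,
$\cE_T(u)\le C\sup_tY_t$, and $\theta$ may be taken arbitrarily close to
$1/\kappa$.

\medskip
(ii) Put $S(\xi)=2a(\xi)-Q(\sigma\xi)$ and
$\zeta_t=(\Delta Z_t\cdot\sigma^i)_{i\le d}$, and let $\bar\nu$ be the
intensity of these jumps on $\bR^d\setminus\{0\}$. Taking Fourier transforms
and using \eqref{modw} with $\delta=0$, we get
$$
\|u(s)\|^2=\int e^{-2|\xi|-sS(\xi)}
\prod_{t\le s}\big(1+(\xi\cdot\zeta_t)^2\big)\,d\xi .
$$
Choose $\xi_0$ with $S(\xi_0)=1$ and
$\int(\xi_0\cdot\zeta)^2\bar\nu(d\zeta)=\kappa$. Fix $0<\kappa'<\kappa$ and
$\eps>0$. Take a bounded Borel set $A\subset\bR^d$, on which
$|\xi_0\cdot\zeta|$ is bounded away from $0$, with
$\int_A(\xi_0\cdot\zeta)^2\bar\nu(d\zeta)\ge\kappa'$. Let
$\gamma=\bar\nu(A)\in(0,\infty)$.

Let $\Pi_n$ be the product of $(\xi_0\cdot\zeta)^2$ over the first $n$
jumps in $A$. It is independent of the times of these jumps, it lies in
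$[C^{-n},C^n]$, and $\E\Pi_n\ge(\kappa'/\gamma)^n$. That interval meets
$O(n)$ dyadic intervals. So there is a number $r_n$ with $|\log r_n|=O(n)$
and
$$
r_nP(\Pi_n\ge r_n)\ge(\kappa'/\gamma)^ne^{-o(n)}.
$$
For large $R$ define $n$, $\rho$ and $s$ by
$$
n=\lfloor\log R/\log\log R\rfloor,\qquad
\rho^{2n}r_n=Re^{(1+\eps)n},\qquad s=n/\rho^2 .
$$
Then $\rho^2$ is comparable to $\log R$, so $s\to0$ and $\rho=o(n)$.

Consider the event that exactly $n$ jumps in $A$ occur by time $s$ and that
$\Pi_n\ge r_n$. Uniformly for $|\xi-\rho\xi_0|\le1$ and $\zeta\in A$,
$$
sS(\xi)=n+o(n),\qquad
(\xi\cdot\zeta)^2=(1+o(1))\rho^2(\xi_0\cdot\zeta)^2 .
$$
So on this event $\|u(s)\|^2\ge\rho^{2n}r_ne^{-n-o(n)}>R$ when $R$ is
large. By Stirling's formula, its probability is
$$
e^{-\gamma s}\frac{(\gamma s)^n}{n!}P(\Pi_n\ge r_n)
\ge\frac{(e\kappa')^n}{\rho^{2n}r_n}e^{-o(n)}
=R^{-1}(\kappa')^ne^{-\eps n-o(n)} .
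$$
Letting $\kappa'\uparrow\kappa$ and $\eps\downarrow0$ proves the lower
bound. The statements about moments follow from it and Markov's inequality.
\qed

\end{document}
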